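\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\title{Three-manifolds which determine Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\cpbar{\overline{\mathbb{CP}^2}}
\newcommand\zz{\mathbb{Z}}
\newcommand\rr{\mathbb{R}}
\newcommand\qq{\mathbb{Q}}
\newcommand\ff{\mathbb{F}_2}
\newcommand\sw{\mathfrak{m}}
\newcommand\hfhat{\widehat{HF}}
\newcommand\hmred{HM_{\mathrm{red}}}
\DeclareMathOperator{\Tors}{Tors}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We construct closed oriented 3-manifolds which embed smoothly in complex projective surfaces, but in no surface of general type: every compact K\"ahler surface containing one of them has Kodaira dimension one. We also show that a connected sum of Seifert fibered rational homology spheres embeds in a closed symplectic 4-manifold whenever it is not an L-space.
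\end{abstract}
\maketitle

\section{Introduction}

This paper shows that a single embedded $3$-manifold can determine the Kodaira dimension of a K\"ahler surface. Lisca and Mati\'c \cite{LM} embedded every Stein domain of complex dimension two in a surface of general type, so these surfaces contain every Stein fillable $3$-manifold. Etnyre, Min, and Mukherjee \cite{EMM, Mukherjee} conjectured that every closed oriented $3$-manifold embeds in a closed symplectic $4$-manifold, and Daemi, Lidman, and Miller Eismeier \cite{DLM} found counterexamples. Their obstruction applies to all symplectic manifolds at once. It leaves open whether surfaces of general type contain every $3$-manifold that embeds in a closed symplectic $4$-manifold, or even every one that embeds in a projective surface. We answer both questions in the negative. All embeddings in this paper are smooth.

Let $P$ and $O$ be the oriented boundaries of the negative definite $E_8$ and $E_7$ plumbings, and let $N$ be the torus bundle over the circle with monodromy $-I$. For integers $m\geq 1$ and $k>8m$, put
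\[
L_{m,k}=mP\,\#\,k(-O), \qquad Y_{m,k}=N\,\#\,L_{m,k}.
\]
The $Y_{m,k}$ are pairwise distinct by the uniqueness of prime decompositions.

\begin{theorem}
\label{thm:main}
The manifold $Y_{m,k}$ embeds in the elliptic surface $E(m+k+1)$. Every compact K\"ahler surface in which it embeds, whether minimal or not, has Kodaira dimension one. In particular, $Y_{m,k}$ embeds in no surface of general type.
\end{theorem}

It follows that $Y_{m,k}$ embeds in no smooth complete intersection surface, and by \cite{LM} in no Stein surface. The manifolds $L_{m,k}$ are the examples of \cite{DLM}, which embed in no closed symplectic $4$-manifold. Thus the summand $N$ weakens their obstruction without removing it.

The restriction in Theorem \ref{thm:main} comes from the next result, which holds for arbitrary smooth $4$-manifolds. Let $T\subset Y_{m,k}$ be a torus fiber of $N$, and write $\sw(X,h)$ for the Seiberg--Witten series of $X$.

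\begin{theorem}
\label{thm:vanishing}
Suppose that $Y_{m,k}$ separates a closed, connected, oriented $4$-manifold $X$. Then $b^+(X)\geq 2$, and $\sw(X,h)=0$ for every $h\in H_2(X;\rr)$ with $h\cdot [T]=0$.
\end{theorem}

The existence of a symplectic embedding does not depend on the particular summand $N$. In Section \ref{sec:sums} we prove the following general statement. Taut foliations are always cooriented, and we do not count the product foliation of $S^1\times S^2$ as taut.

\begin{theorem}
\label{thm:sums}
Let $Z,Y_1,\dots,Y_r$ be closed, connected, oriented $3$-manifolds. Suppose that $Z$ has a taut foliation, and that for each $i$ at least one of $Y_i$ and $-Y_i$ is weakly fillable. Then $Z\#Y_1\#\cdots\#Y_r$ embeds in a closed symplectic $4$-manifold.
\end{theorem}

The closest precedents for Theorems \ref{thm:main} and \ref{thm:vanishing} concern L-spaces. Ozsv\'ath and Szab\'o \cite{OS-genus} used the fact that an L-space cannot divide a symplectic $4$-manifold into two pieces with $b^+>0$. Mukherjee \cite{Mukherjee} showed that an L-space in a closed symplectic $4$-manifold must separate it, and hence bounds a definite manifold. The $L_{m,k}$ bound no definite manifold \cite{DLM}, and we use this theorem without change.

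What we add is the role of $N$, which has three relevant properties. Its reduced Floer homology vanishes with constant coefficients, so a vanishing theorem survives. It bounds a rational homology circle, so fillings of $Y_{m,k}$ inherit the restriction on fillings of $L_{m,k}$. Finally, it has a symplectic collar to which pieces can be attached on both sides, and this accommodates the opposite orientations of $P$ and $-O$. We do not decide whether some $3$-manifold embeds in a closed symplectic $4$-manifold but in no K\"ahler surface at all.

Section \ref{sec:background} collects the facts we need from gauge theory. In Section \ref{sec:Y} we study the Floer homology and the fillings of $Y_{m,k}$, and in Section \ref{sec:fiber-sum} we embed it in an elliptic surface. Theorems \ref{thm:vanishing} and \ref{thm:main} are proved in Sections \ref{sec:proof-vanishing} and \ref{sec:proof-main}. Section \ref{sec:sums} contains the proof of Theorem \ref{thm:sums} and its application to Seifert fibered spaces.

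\section{Background on Seiberg--Witten invariants}
\label{sec:background}

\subsection{K\"ahler surfaces}

Let $X$ be a closed, connected, oriented $4$-manifold with $b^+(X)\geq 2$, equipped with a homology orientation. As in \cite{KM-book}, we assemble its Seiberg--Witten invariants $\sw(X,\mathfrak{s})$ into the finite sum
\[
\sw(X,h)=\sum_{\mathfrak{s}}\sw(X,\mathfrak{s})\,e^{\langle c_1(\mathfrak{s}),h\rangle},\qquad h\in H_2(X;\rr).
\]
We identify $H^2(X;\rr)$ with $H_2(X;\rr)$ by Poincar\'e duality.

A compact K\"ahler surface has $b^+=2p_g+1$. If its Kodaira dimension is not one, then its minimal model is rational, ruled, Enriques, bielliptic, a K3 surface, a torus, or of general type \cite{BHPV}. Only the last three types can have $p_g>0$, and their invariants are known.

\begin{theorem}[\cite{Witten, Morgan, FM, FS}]
\label{thm:kahler}
Let $X$ be a blowup of a minimal K\"ahler surface $X_0$ with $p_g>0$, with exceptional classes $E_1,\dots,E_r$, where $r\geq 0$. Then
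\[
\sw(X,h)=\pm f(h)\prod_{i=1}^r 2\cosh(E_i\cdot h),
\]
where $f=1$ if $X_0$ is a K3 surface or a torus, and $f(h)=e^{K\cdot h}\pm e^{-K\cdot h}$ if $X_0$ is of general type. In the latter case $K$ is the pullback of the canonical class of $X_0$, so that $K^2>0$.
\end{theorem}

\subsection{Gluing and reduced Floer homology}

Let $M$ be a closed, connected, oriented $3$-manifold. Its reduced monopole Floer homology $\hmred(M;\rr)$ is the image of the map $j_*$ from the ``to'' version of monopole Floer homology to the ``from'' version, summed over all spin$^c$ structures. It is finite-dimensional, and $U$ acts on it nilpotently.

Suppose that $X=X_1\cup_M X_2$ with $b^+(X_1)$ and $b^+(X_2)$ both positive. The product formula of Kronheimer and Mrowka expresses $\sw(X,h)$ as a pairing of two classes in reduced Floer homology. The coefficients are a local system $\Gamma_\eta$, where $\eta$ is the $1$-cycle in which a representative of $h$ meets $M$. When $\eta=0$ this is the constant system $\rr$, and we obtain the following.

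\begin{theorem}[{\cite[Sections 3.5--3.9]{KM-book}}]
\label{thm:gluing}
Let $X=X_1\cup_M X_2$ with $M$ connected and $b^+(X_i)\geq 1$ for $i=1,2$. If $\hmred(M;\rr)=0$, then $\sw(X,h)=0$ for every $h$ in the image of $H_2(X_1;\rr)\oplus H_2(X_2;\rr)$.
\end{theorem}

The classes to which this applies are easy to describe.

\begin{lemma}
\label{lem:perp}
Let $X=X_1\cup_M X_2$, and let $H\subset H_2(X;\rr)$ be the image of $H_2(M;\rr)$. Then $H$ is isotropic, $H^\perp$ is the image of $H_2(X_1;\rr)\oplus H_2(X_2;\rr)$, and
\[
b^+(X_1)+b^+(X_2)\leq b^+(X)\leq b^+(X_1)+b^+(X_2)+b_2(M).
\]
\end{lemma}

\begin{proof}
Cycles in $M$ can be pushed off $M$, so $H$ is isotropic. The Mayer--Vietoris map $\partial:H_2(X;\rr)\to H_1(M;\rr)$ satisfies $h\cdot S=\pm(\partial h)\cdot S$ for $S\in H_2(M;\rr)$. Poincar\'e duality on $M$ then gives $H^\perp=\ker\partial$, which is the stated image. The images of $H_2(X_1;\rr)$ and $H_2(X_2;\rr)$ are orthogonal, so a maximal positive definite subspace of $H^\perp$ has dimension $b^+(X_1)+b^+(X_2)$. The inequalities follow because $H^\perp$ has codimension $\dim H\leq b_2(M)$.
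\end{proof}

We will check the hypothesis of Theorem \ref{thm:gluing} by a standard rank count in Heegaard Floer homology.

\begin{lemma}
\label{lem:rank}
If $b_1(M)\leq 2$ and
\begin{equation}
\label{eq:rank}
\dim\hfhat(M;\ff)\leq 2^{b_1(M)}\,|\Tors H_1(M;\zz)|,
\end{equation}
then $\hmred(M;\rr)=0$.
\end{lemma}

\begin{proof}
The $\qq[U]$-module $HF^+(M;\qq)$ is a direct sum of $a$ towers $\qq[U,U^{-1}]/U\qq[U]$ and $b$ modules of the form $\qq[U]/U^j$ with $j\geq 1$. The exact sequence relating $\hfhat$ to the action of $U$ on $HF^+$ shows that $\dim\hfhat(M;\qq)=a+2b$. Since $b_1(M)\leq 2$, each torsion spin$^c$ structure contributes $2^{b_1(M)}$ towers \cite[Theorem 10.1]{OS-properties}, and there are $|\Tors H_1(M;\zz)|$ such structures. By the universal coefficient theorem and \eqref{eq:rank},
\[
a+2b\leq\dim\hfhat(M;\ff)\leq a.
\]
Hence $b=0$, and $U$ is surjective on $HF^+(M;\qq)$.

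By \cite{KLT}, the ``to'' version of monopole Floer homology is isomorphic to $HF^+$ as a $\zz[U]$-module. Therefore $U$ is surjective on it with real coefficients, and so also on its quotient $\hmred(M;\rr)$. As $U$ is nilpotent on this quotient, the quotient is zero.
\end{proof}

\section{Floer homology and fillings of $Y_{m,k}$}
\label{sec:Y}

From now on we fix $m\geq 1$ and $k>8m$, and abbreviate $L=L_{m,k}$ and $Y=Y_{m,k}$. Recall that a rational homology sphere $M$ is an \emph{L-space} if $\dim\hfhat(M;\ff)=|H_1(M;\zz)|$. Spherical space forms are L-spaces \cite{OS-lens}, and so are their connected sums. Our starting point is the following theorem.

\begin{theorem}[\cite{DLM}]
\label{thm:dlm}
The L-space $L$ does not bound a compact, oriented, smooth $4$-manifold whose intersection form is positive definite or negative definite.
\end{theorem}

We regard $S^1$ as the unit circle in $\mathbb{C}$ and write
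\[
N=\bigl(S^1\times S^1\times[0,1]\bigr)\big/\,(z,w,1)\sim(\bar z,\bar w,0).
\]
Exchanging $z$ and $w$ reverses the orientation of $N$, so $N\cong -N$. We have $H_1(N;\zz)\cong\zz\oplus(\zz/2)^2$. It follows that $b_1(Y)=1$ and that $H_2(Y;\rr)$ is spanned by $[T]$.

\begin{proposition}
\label{prop:reduced}
Both $\hmred(Y;\rr)$ and $\hmred(Y\#(-Y);\rr)$ vanish.
\end{proposition}

\begin{proof}
A singular fiber of Kodaira type $I_0^*$ has monodromy $-I$. Thus $N$ bounds the plumbing along the star with one central vertex and four leaves, all of weight $-2$. We apply the surgery exact triangle \cite{OS-properties} to one leaf.

Deleting that leaf gives the $D_4$ plumbing. Changing its weight to $-1$ and blowing down gives the star with central weight $-1$ and three leaves of weight $-2$. Each of these two plumbings has determinant $\pm 4$. Each boundary is therefore a Seifert fibered rational homology sphere over $S^2(2,2,2)$, hence a spherical space form, with first homology of order $4$. The exact triangle yields
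\[
\dim\hfhat(N;\ff)\leq 4+4=8,
\]
which is \eqref{eq:rank} for $N$.

The inequality \eqref{eq:rank} also holds for $L$, since it is an L-space. Both sides of \eqref{eq:rank} are multiplicative under connected sum and independent of orientation, so it holds for $Y$ and for $Y\#(-Y)$. These manifolds have first Betti numbers $1$ and $2$, and Lemma \ref{lem:rank} applies to each.
\end{proof}

The next proof uses the elementary fact that $N$ bounds a rational homology circle. See \cite{Simone} for a general study of torus bundles with this property.

\begin{proposition}
\label{prop:fillings}
Every compact, connected, oriented $4$-manifold $W$ with boundary $Y$ or $-Y$ has $b^+(W)\geq 1$.
\end{proposition}

\begin{proof}
Let
\[
Q=\bigl(D^2\times S^1\times[0,1]\bigr)\big/\,(z,w,1)\sim(\bar z,\bar w,0).
\]
This is an orientable $4$-manifold with boundary $N$, and it retracts onto the Klein bottle $\{z=0\}$. Hence $H_2(Q;\rr)=0$. The map $H_1(N;\rr)\to H_1(Q;\rr)$ is an isomorphism, because projection identifies both groups with the first homology of the base circle.

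Attach a $3$-handle to $W$ along the sphere which separates $N$ from $L$ in the connected sum. The result $W'$ has boundary $\pm(N\sqcup L)$, and $H_2(W;\rr)\to H_2(W';\rr)$ is onto. Now set $W''=W'\cup_N Q$, which has boundary $\pm L$. In the exact sequence
\[
H_2(W';\rr)\oplus H_2(Q;\rr)\to H_2(W'';\rr)\to H_1(N;\rr)\to H_1(W';\rr)\oplus H_1(Q;\rr)
\]
the last map is injective. It follows that $H_2(W;\rr)\to H_2(W'';\rr)$ is onto, and so $b^+(W'')=b^+(W)$.

The intersection form of $W''$ is nondegenerate because $L$ is a rational homology sphere. If $b^+(W)=0$, then $W''$ is negative definite. By surgering loops and blowing up we may also arrange that $b_1(W'')=0$ and $b_2(W'')>0$. One of $W''$ and $-W''$ then contradicts Theorem \ref{thm:dlm}.
\end{proof}

\section{A fiber sum which contains $Y_{m,k}$}
\label{sec:fiber-sum}

We use the following facts from \cite[Chapters 7 and 8]{GS}. Let $a$ and $b$ be right-handed Dehn twists of the torus along two curves which meet once, so that $(ab)^3=-I$. The projective surface $E(n)$ is the fiber sum of $n$ copies of $E(1)$, and it has a Lefschetz fibration over $S^2$ with monodromy factorization $(ab)^{6n}$. The complement $E(1)^\circ$ of a neighborhood of a regular fiber in $E(1)$ contains the negative definite $E_8$ plumbing, and hence also the $E_7$ plumbing.

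\begin{proposition}
\label{prop:embedding}
The manifold $Y$ embeds in $E(m+k+1)$.
\end{proposition}

\begin{proof}
Split the monodromy factorization of $E(m+k+1)$ as
\[
(ab)^{6m+3}\cdot(ab)^{6k+3}.
\]
This divides the base into two disks, whose preimages we call $A$ and $B$. The monodromy around the common boundary of the disks is $-I$, so $A\cap B\cong N$. The interior of $A$ contains $m$ disjoint copies of $E(1)^\circ$, and therefore $m$ disjoint $E_8$ plumbings. In the same way, the interior of $B$ contains $k$ disjoint $E_7$ plumbings.

These plumbings are regular neighborhoods of $2$-complexes, so their complements in $A$ and in $B$ are connected. We can thus join the boundary of each plumbing to $A\cap B$ by an arc, with the arcs pairwise disjoint and their interiors disjoint from the plumbings and from $A\cap B$.

Starting from $B$, add the $E_8$ plumbings together with neighborhoods of their arcs, and remove the $E_7$ plumbings together with neighborhoods of their arcs. Each addition changes the oriented boundary by connected sum with $P$, and each removal changes it by connected sum with $-O$. The resulting submanifold has boundary $N\#mP\#k(-O)=Y$.
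\end{proof}

We will also need to place certain flat manifolds in the K3 surface.

\begin{lemma}
\label{lem:flat}
Let $F$ be an orientable torus bundle over the circle whose monodromy has finite order. Then $F\times[0,1]$, with either orientation, has an orientation-preserving embedding in $E(2)$.
\end{lemma}

\begin{proof}
Up to conjugation and inversion, the elements of finite order in $SL_2(\zz)$ are $1$, $ab$, $aba$, $(ab)^2$, and $(ab)^3$. Each is an initial subword of $(ab)^{12}$, so $F$ is diffeomorphic to the preimage of a circle in the base of $E(2)$. Reflecting the interval if necessary makes the embedding of its collar preserve orientation.
\end{proof}

\section{Proof of Theorem \ref{thm:vanishing}}
\label{sec:proof-vanishing}

Write $X=X_1\cup_Y X_2$. Proposition \ref{prop:fillings} gives $b^+(X_1)\geq 1$ and $b^+(X_2)\geq 1$, so $b^+(X)\geq 2$. Since $[T]$ spans $H_2(Y;\rr)$, Lemma \ref{lem:perp} says that every class $h$ with $h\cdot[T]=0$ comes from $H_2(X_1;\rr)\oplus H_2(X_2;\rr)$. By Proposition \ref{prop:reduced} and Theorem \ref{thm:gluing}, we have $\sw(X,h)=0$ for all such $h$. \qed

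\begin{remark}
In the embedding of Proposition \ref{prop:embedding}, the torus $T$ is a regular fiber of $E(n)$, where $n=m+k+1$. The series $\sw(E(n),h)=\pm(2\sinh([T]\cdot h))^{n-2}$ vanishes exactly when $h\cdot[T]=0$. Thus the conclusion of Theorem \ref{thm:vanishing} cannot be extended to other classes $h$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof-main}

We first record why this kind of vanishing does not occur for the surfaces in Theorem \ref{thm:kahler}.

\begin{proposition}
\label{prop:no-splitting}
Let $X$ be a compact K\"ahler surface whose Kodaira dimension is not one. Then there is no decomposition $X=X_1\cup_M X_2$ with $M$ connected, $\hmred(M;\rr)=0$, and $b^+(X_i)\geq 1$ for $i=1,2$.
\end{proposition}

\begin{proof}
Suppose that there is one. Then $b^+(X)\geq 2$, so the minimal model of $X$ is a K3 surface, a torus, or a surface of general type with $p_g>0$. Let $H$ be the image of $H_2(M;\rr)$. By Theorem \ref{thm:gluing} and Lemma \ref{lem:perp}, the function $\sw(X,\cdot)$ vanishes on $H^\perp$.

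The hyperbolic cosines in Theorem \ref{thm:kahler} are positive, so the factor $f$ must vanish on $H^\perp$. This rules out K3 surfaces and tori. In the remaining case, $e^{K\cdot h}\pm e^{-K\cdot h}=0$ implies $K\cdot h=0$. Hence $K$ lies in $(H^\perp)^\perp=H$. But $H$ is isotropic and $K^2>0$, which is a contradiction.
\end{proof}

The first assertion of Theorem \ref{thm:main} is Proposition \ref{prop:embedding}. For the second, suppose that $Y$ embeds in a compact K\"ahler surface $X$ whose Kodaira dimension is not one. Propositions \ref{prop:reduced}, \ref{prop:fillings}, and \ref{prop:no-splitting} show that $Y$ cannot separate such a surface.

Therefore $Y$ is dual to a primitive class $\phi\in H^1(X;\zz)$. In particular $b_1(X)>0$, so a minimal model $X_0$ of $X$ is a surface of general type, a torus, a bielliptic surface, or an irrational ruled surface. We identify $H^1(X;\zz)$ with $H^1(X_0;\zz)$. Let $W$ be the connected manifold obtained by cutting $X$ along $Y$, and let $X_\infty$ be the infinite cyclic cover obtained by stacking copies of $W$. Each lift of $Y$ to $X_\infty$ is a copy of $Y$ which separates $X_\infty$. We now exclude each possibility for $X_0$.

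\medskip
\noindent\emph{Surfaces of general type.}
We make the hypersurface separate by passing to a double cover; compare the treatment of L-spaces in \cite{Mukherjee}. Let $\tilde X=W\cup W'$ be the connected double cover of $X$ built from two copies of $W$. It is an unramified cover of a surface of general type, so it is also of general type, and $\chi(\mathcal{O}_{\tilde X})=2\chi(\mathcal{O}_X)\geq 2$. Consequently
\[
b^+(\tilde X)=2p_g(\tilde X)+1\geq 2\chi(\mathcal{O}_{\tilde X})-1\geq 3.
\]

Choose an arc in $W$ joining its two boundary components. Let $X_1$ be the complement in $W$ of a neighborhood of this arc, and let $X_2$ be the union of $W'$ with that neighborhood. The common boundary of $X_1$ and $X_2$ is $M=Y\#(-Y)$. By general position, $H_2(X_1;\rr)\to H_2(W;\rr)$ is onto, while $X_2$ is obtained from $W'$ by adding a $1$-handle. Hence $b^+(X_1)=b^+(X_2)=b^+(W)$. Since $b_2(M)=2$, Lemma \ref{lem:perp} gives
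\[
3\leq b^+(\tilde X)\leq 2b^+(W)+2,
\]
so $b^+(W)\geq 1$. As $\hmred(M;\rr)=0$ by Proposition \ref{prop:reduced}, this decomposition of $\tilde X$ contradicts Proposition \ref{prop:no-splitting}.

\medskip
\noindent\emph{Tori and bielliptic surfaces.}
If $X_0$ is a torus, then $\phi$ is represented by a linear fibration $X_0\to S^1$ with fiber $T^3$. If $X_0$ is bielliptic, then its Albanese map is a smooth torus bundle over a torus with finite monodromy group, and it induces an isomorphism on $H^1(\,\cdot\,;\zz)$. Composing it with a linear map to $S^1$ gives a fibration which represents $\phi$. In both cases the fiber $F$ is connected, since $\phi$ is primitive, and it is an orientable torus bundle with monodromy of finite order.

It follows that $X_\infty$ is obtained from $F\times\rr$ by a locally finite connected sum with copies of $\cpbar$. A lift of $Y$ is compact, so it lies in a submanifold diffeomorphic to $(F\times[0,1])\#r\cpbar$ for some $r\geq 0$. By Lemma \ref{lem:flat}, the manifold $Y$ embeds in $E(2)\#r\cpbar$. This is a simply connected K\"ahler surface of Kodaira dimension zero, so $Y$ separates it. We have already seen that this is impossible.

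\medskip
\noindent\emph{Irrational ruled surfaces.}
Here $X_0$ is an $S^2$-bundle over a closed surface $C$, and $\phi$ is the pullback of a primitive class on $C$. That class is dual to a simple closed curve $\gamma$, which we choose to avoid the images of the blown-up points. The infinite cyclic cover of $C$ is a chain of copies of $C$ cut along $\gamma$.

Fix a lift of $Y$ to $X_\infty$. It lies over the interior of a union $S$ of finitely many consecutive links of this chain. The surface $S$ has two boundary circles, and the part of $X_\infty$ over $S$ is diffeomorphic to $(S\times S^2)\#r\cpbar$ for some $r\geq 0$. Our lift separates this part, because it separates $X_\infty$.

Glue a copy of $D^2\times S^2$ to each of the two boundary components. We obtain $(\hat S\times S^2)\#r\cpbar$, where $\hat S$ is closed. Each gluing takes place along a connected set disjoint from $Y$, so $Y$ still separates. But this manifold has $b^+=1$, contrary to Theorem \ref{thm:vanishing}. All cases have now been excluded. \qed

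\begin{remark}
The obstruction used only that $L$ is an L-space which bounds no definite $4$-manifold. For any such $L$, a compact K\"ahler surface containing $N\#L$ has Kodaira dimension one.
\end{remark}

\section{Connected sums in other symplectic manifolds}
\label{sec:sums}

In Proposition \ref{prop:embedding}, the summands $P$ and $-O$ were attached to opposite sides of $N$. We now do the same for any manifold with a taut foliation.

A compact symplectic $4$-manifold $(V,\omega)$ is \emph{weakly convex} if its boundary, which may be disconnected, carries a positive contact structure on whose planes $\omega$ is positive. A closed, connected, oriented $3$-manifold is \emph{weakly fillable} if it is the whole oriented boundary of such a manifold. We need three known facts.

\begin{enumerate}
\item If $Z$ has a taut foliation, then $[0,1]\times Z$ has a weakly convex symplectic structure \cite{ET, Bowden, KR}.
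\item A boundary connected sum of weakly convex manifolds is weakly convex. Indeed, let $\alpha$ be a contact form on the boundary. After adding a collar, we may assume that near the boundary $\omega=\Omega+d(t\alpha)$, where $\Omega$ is any chosen closed form in the class of $\omega|_{\partial V}$ \cite[Section 2]{MNW}. We take $\Omega$ to vanish near the two attaching points, and attach a Weinstein $1$-handle there \cite{Weinstein}.
\item Every weakly convex manifold embeds in a closed symplectic $4$-manifold, obtained by capping off each boundary component \cite{Eliashberg, Etnyre}.
\end{enumerate}

The combination of the first and third facts is the standard way to embed $Z$ itself, as in \cite{KM-witten, OS-genus}.

\begin{proof}[Proof of Theorem \ref{thm:sums}]
For each $i$ choose a sign $\epsilon_i$ and a connected weakly convex manifold $V_i$ with boundary $\epsilon_iY_i$. Choose disjoint closed balls $B_1,\dots,B_r$ in $Z$. Orient $[0,1]\times Z$ so that its boundary is $Z$ at the top and $-Z$ at the bottom. Form $V$ by gluing a ball $D_i\subset\partial V_i$ to $\{1\}\times B_i$ when $\epsilon_i=+1$, and to $\{0\}\times B_i$ when $\epsilon_i=-1$. This is a boundary connected sum, so the three facts above embed $V$ in a closed symplectic $4$-manifold.

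Let $u:Z\to[0,1]$ be a smooth function which equals $1$ near $B_i$ when $\epsilon_i=+1$ and equals $0$ near $B_i$ when $\epsilon_i=-1$. Take the graph of $u$ over $Z\smallsetminus\bigcup_i\operatorname{int}B_i$, and add to it the manifolds $\partial V_i\smallsetminus\operatorname{int}D_i$. After rounding corners, their union is a closed embedded hypersurface.

Orient this hypersurface so that the graph is oriented like $Z$. Along the top this orientation agrees with that of $\partial V$, and along the bottom it is the opposite one. The piece coming from $V_i$ therefore contributes the summand $\epsilon_i\partial V_i=Y_i$. Hence the hypersurface is $Z\#Y_1\#\cdots\#Y_r$.
\end{proof}

\begin{corollary}
\label{cor:seifert}
A connected sum of Seifert fibered rational homology spheres embeds in a closed symplectic $4$-manifold if it is not an L-space.
\end{corollary}

\begin{proof}
A connected sum of L-spaces is an L-space, so some summand $Z$ is not an L-space. This summand has a taut foliation \cite{LS, BGW}. Every orientable Seifert fibered space bounds a Stein domain with at least one of its orientations \cite{Gompf}, so Theorem \ref{thm:sums} applies.
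\end{proof}

For example, $L_{m,k}\#\Sigma(2,3,7)$ embeds in a closed symplectic $4$-manifold. The manifolds $L_{m,k}$ themselves show that the corollary would be false if L-spaces were allowed.

\end{document}
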